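\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,booktabs,geometry}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\of}{\mathcal{O}}
\newcommand{\mU}{\mathcal{U}}
\newcommand{\mP}{\mathcal{P}}
\newcommand{\mD}{\mathcal{D}}
\newcommand{\mE}{\mathcal{E}}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Bl}{Bl}
\DeclareMathOperator{\dP}{dP}
\DeclareMathOperator{\ord}{ord}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\title[FK3 over Gushel--Mukai and Verra fourfolds]
{Fano fourfolds of K3 type over Gushel--Mukai and Verra fourfolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We classify the Fano fourfolds of K3 type obtained from a smooth
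Gushel--Mukai or Verra fourfold by a chain of smooth blow ups between Fano
fourfolds. There are exactly $35$ types, $14$ over Gushel--Mukai and $21$ over
Verra fourfolds, and no two of them are deformation equivalent. Six are among
the $64$ families of Bernardara, Fatighenti, Manivel and Tanturri, seven are
due to Casagrande and Secci, and the other $22$ belong to neither list.
\end{abstract}

\maketitle

\section{Introduction}

A smooth complex Fano fourfold is \emph{of K3 type} (FK3) if $h^{3,1}=1$.
Bernardara, Fatighenti, Manivel and Tanturri \cite{BFMT} found $64$ such
families by a computer search among zero loci of homogeneous bundles, and
sorted them by the origin of their K3 structure. Six of these families are blow
ups of Gushel--Mukai (GM) fourfolds. None is a blow up of a Verra fourfold, a
possibility left open in \cite[Remark 2.5]{BFMT}. The search does not tell
whether any part of the list is complete.

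GM and Verra fourfolds are the two FK3 families of index two. In this paper we
blow them up repeatedly, in the manner of Mori and Mukai \cite{MM}, and we
determine all the FK3 which arise. The fourfold we start from can be any smooth
member of its family, the Picard rank is arbitrary, and no description as a zero
locus is assumed. The GM list grows from $6$ to $14$ items, and the Verra list
has $21$. Among the centers we meet the graphs of plane Cremona transformations
of degree up to five.

The method rests on the fact that our fourfolds are quadric sections of a
fivefold covered by linear spaces. If the blow up is Fano, the lines of this
fivefold which meet the center twice are severely constrained. Either they fill
at most a surface, or the center extends to a threefold of a very special kind
(Proposition \ref{threefold}).

Section \ref{results} states the theorem and compares it with earlier work.
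Section \ref{tools} contains the tools common to both cases. Sections \ref{GM}
and \ref{Verra} treat GM and Verra fourfolds, each by a classification followed
by the constructions. The resulting tables are in Appendix \ref{tables}.

\section{Context and results}\label{results}

\subsection{Fano fourfolds of K3 type of index two}
Throughout, $Z=W\cap\{F=0\}$ is a smooth quadric section of one of the following
fivefolds $W$ (see \cite[\S 2]{DK} for the first two):
\begin{itemize}
\item a smooth hyperplane section of $\Gr(2,V_5)$ (ordinary GM case);
\item the cone over a smooth codimension two linear section of $\Gr(2,V_5)$
(special GM case);
\item the cone in $\PP^9$ over $\PP^2\times\PP^2$ (Verra case).
\end{itemize}
When $W$ is a cone, $Z$ misses the vertex. We have $-K_Z=2H$, with $H$ the
hyperplane class. The triple $(h^0(-K),K^4,h^{2,2})$ is $(39,160,22)$ in the GM
case and $(45,192,22)$ in the Verra case.

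\subsection{The classification}
\begin{definition}
A \emph{Fano tower} over $Z$ is a chain $X=X_r\to\dots\to X_0=Z$, with $r\ge1$,
of smooth Fano fourfolds, in which each map is the blow up of a smooth
irreducible subvariety of codimension at least two.
\end{definition}

\begin{thm}\label{main}
Let $X\to Z$ be a Fano tower over a smooth GM or Verra fourfold, with $X$ of K3
type.
\begin{enumerate}
\item $X$ is the blow up of $Z$ along a union $B$ of smooth rational surfaces
meeting transversally. Up to exchanging the factors of $\PP^2\times\PP^2$, the
surface $B$ has one of the types {\rm G1--G14} of Table \ref{tabGM}, or
{\rm V1--V21} of Table \ref{tabV}.
\item All these $35$ types occur.
\item Fourfolds of different types are not deformation equivalent. The $22$
types marked with $\star$ are not deformation equivalent to any family of
\cite{BFMT}.
\end{enumerate}
\end{thm}

Since the centers are rational, Orlov's formula shows that the derived category
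of $X$ is generated by that of $Z$ and by exceptional objects. The types V1--V8
and V13 are rational, because $B$ contains a rational section of a quadric
fibration $Z\to\PP^2$.

\begin{rmk}
We do not treat birational morphisms $X\to Z$ which are not Fano towers. Nor do
we prove that each type forms a single deformation family.
\end{rmk}

\subsection{Relation to earlier work}
The types G1, G3, G4, G9, G10 and G12 are the families of GM origin of
\cite[\S 5]{BFMT}. Casagrande \cite[\S 11.7]{Ca} showed that a cubic fourfold
blown up along two incident planes is Fano, and is the blow up of a Verra
fourfold along a quadric. Secci \cite{Se} proved that one can go on up to eight
planes. These are the types V15--V21.

Several of the other surfaces are known in themselves. GM fourfolds containing
planes or cubic scrolls, with the resulting birational maps, are studied in
\cite[\S 7]{DIM}. Staglian\`o \cite{St} produces many rational surfaces in Verra
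fourfolds from two plane nets and a section of their product, which is also how
we embed the Cremona graphs. Our contribution is to decide which centers give
Fano fourfolds. We have not compared our tables with the databases of toric
complete intersections and of quiver flag zero loci, where some entries may
occur.

\subsection{Notation}
For a smooth surface $S\subset Z$ we set
\[ d=H^2\cdot S,\qquad \delta=H\cdot K_S,\qquad k=K_S^2,\qquad e=c_2(S). \]
In the GM case $\mU$ is the tautological rank two bundle, and the \emph{class}
of $S$ is $(a,b)=(\sigma_2\cdot S,\sigma_{1,1}\cdot S)$. Thus $b=c_2(\mU|_S)$
and $d=a+b$. In the Verra case $\pi_1,\pi_2$ are the projections to $\PP^2$, and
$h_i=\pi_i^*\of(1)$. The class of $S$ is then
$(\alpha,\beta,\gamma)=(h_1^2,h_1h_2,h_2^2)\cdot S$. A \emph{scroll} is a
$\PP^1$-bundle over a curve, embedded with linear fibers. Projective bundles
parametrize lines.

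\section{Some preliminary tools}\label{tools}

\subsection{Lines}\label{lines}
In the GM case, for $v\in\PP(V_5)$, let $\Lambda_v\subset W$ be the closure of
the locus where $\mU$ contains $v$. In the Verra case, the $\Lambda_v$ are the
closures in $W$ of the fibers of $\pi_1$ and $\pi_2$, and are copies of $\PP^3$.
In both cases they are linear spaces, and every line of $W$ lies in one of them.

The lines of $W$ through $p\in Z$ form a subscheme $\Sigma_p\subset\PP(T_pW)$ of
dimension at least two. In the GM case it is a linear section of the cone over
$\PP^1\times\PP^2$, and a surface of degree three for general $p$. In the Verra
case it is a pair of planes. The lines of $Z$ through $p$ are cut out in
$\Sigma_p$ by a linear and a quadratic equation, so there is at least one.

\begin{lemma}\label{count}
If all the lines of $Z$ through $p$ have trivial normal bundle, their number is
six in the GM case and four in the Verra case.
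\end{lemma}

\begin{proof}
The universal line is proper over $Z$, and the hypothesis says that it is
\'etale over a neighborhood of $p$. We may therefore count at a general point,
where B\'ezout's theorem applies.
\end{proof}

Let $l$ be a line on a smooth surface $S\subset Z$. Then $l^2\le1$, with
equality only if $S$ is a plane. As $N_{l/Z}$ has degree zero, $N_{S/Z}|_l$ has
degree $-l^2$, and so it has a line subbundle of nonnegative degree. We call $l$
\emph{balanced} if it has none of positive degree.

If $S$ is not a plane, a balanced line has $l^2=0$ and trivial normal bundle in
$Z$. By the Hodge index theorem, at most two such lines pass through a point,
and two only if $S$ is a quadric.

\subsection{Blow ups of surfaces}
Let $B=S_1\cup\dots\cup S_r\subset Z$ be a union of smooth irreducible surfaces
which meet transversally, with no three through a point. We call $B$
\emph{admissible}, and its singular points \emph{nodes}. The fourfold
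$X=\Bl_BZ$ is also obtained by blowing up the $S_i$ successively. It is smooth,
with fiber $\PP^1\times\PP^1$ over a node. We have $-K_X=2H-E$, where
$E=\sum E_i$ and $I_B\of_X=\of_X(-E)$.

The class $c_2(Z)$ is $3\sigma_2+4\sigma_{1,1}$ in the GM case and
$2h_1^2+7h_1h_2+2h_2^2$ in the Verra case. The normal sequence gives
\begin{equation}\label{self}
S^2=c_2(N_{S/Z})=c_2(Z)\cdot S+2\delta+k-e.
\end{equation}
If $B$ has $n$ nodes, the usual blow up formulae give
$h^{3,1}(X)=1+\sum p_g(S_i)$ and
\begin{equation}\label{invariants}
\begin{aligned}
K_X^4&=K_Z^4+6n+\textstyle\sum\,(c_2(Z)\cdot S_i-12d_i+6\delta_i-e_i),\\
\chi(-K_X)&=\chi(-K_Z)+n-\textstyle\sum\,(2d_i-\delta_i+\chi(\of_{S_i})),\\
h^{2,2}(X)&=22+n+\textstyle\sum h^{1,1}(S_i).
\end{aligned}
\end{equation}

A \emph{lift} of a line $l\subset Z$ is a curve of $X$ mapping isomorphically
onto $l$. If $l\not\subset B$, the only lift is the strict transform. If
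$l\subset S_i$, the lifts correspond to the line subbundles
$M\subset N_{S_i/Z}|_l$. The anticanonical degrees are respectively
\begin{equation}\label{lifts}
2-\operatorname{length}(l\cap B)\qquad\text{and}\qquad
2-\deg M-\#\{\text{nodes on }l\}.
\end{equation}

\begin{lemma}\label{node}
Suppose that $X$ is Fano, and let $q$ be a node. Every line of $Z$ through $q$
lies in $B$, is balanced, and contains no other node. If neither component
through $q$ is a plane, then both are quadrics and $Z$ is a Verra fourfold.
\end{lemma}

\begin{proof}
In $\of_Z$ we have $I_B\subset\mathfrak m_q^2$, so the first claim follows from
\eqref{lifts}. If neither component is a plane, at most four lines pass through
$q$, all with trivial normal bundle. We conclude by Lemma \ref{count}.
\end{proof}

\subsection{Towers}
\begin{proposition}\label{tower}
Every Fano tower over $Z$ is the blow up of an admissible surface, one component
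at a time.
\end{proposition}

\begin{proof}
Suppose that $X_i=\Bl_BZ$, with $B$ admissible or empty. Let $T\subset X_i$ be
the next center, of codimension $c$. Since $X_{i+1}$ is Fano, a curve which
meets $T$ without lying in it has anticanonical degree at least $c$. By
specializing a general line, we find through every point of $X_i$ a connected
$1$-cycle of anticanonical degree two and $H$-degree one. So $c\le3$.

If $c=3$, such a cycle through a point of $T$ must be $T$ itself. Moreover $T$
misses $E$, which is covered by fibers of anticanonical degree one. Thus $T$ is
a line of $Z$, and no other line meets it. A line subbundle $M\subset N_{T/Z}$
gives a curve of anticanonical degree $2-2\deg M$ in $X_{i+1}$. Hence $N_{T/Z}$
is trivial, against Lemma \ref{count}.

So $T$ is a surface, and it contains every curve of anticanonical degree one
that it meets. If it met the quadric over a node, it would be equal to it. This
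is impossible, since a line through the node has a lift of degree one by Lemma
\ref{node}.

Suppose that $T\subset E_j$. Then $T$ is the preimage of a smooth curve
$\Gamma\subset S_j$ avoiding the nodes. By \eqref{lifts}, every line
$l\ne\Gamma$ meeting $\Gamma$ lies in $S_j$ and is balanced. There are two
cases.
\begin{itemize}
\item $S_j$ is not a plane. If $\Gamma$ is a line, view $X_{i+1}$ as the blow up
of $\Bl_\Gamma Z$ along the strict transform of $B$. A positive line subbundle
of $N_{\Gamma/Z}$ gives a curve of nonpositive anticanonical degree in
$\Bl_\Gamma Z$, which must lie in this strict transform. The subbundle is then
$N_{\Gamma/S_j}$, which is not positive. So in all cases the lines through a
point of $\Gamma$ have trivial normal bundle. There are at most three of them,
against Lemma \ref{count}.
\item $S_j$ is a plane. A general line of $S_j$ has a lift of degree two, which
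meets $T$ in $\deg\Gamma$ points. So $\Gamma$ is a line. Ampleness being open,
we may replace $\Gamma$ by another line, and it follows that all lines of $S_j$
are balanced. A uniform bundle of type $(0,-1)$ on $\PP^2$ is
$\of\oplus\of(-1)$ or $\Omega^1(1)$ \cite{VdV}, so it has $c_2\le1$. But
\eqref{self} gives $S_j^2\ge2$.
\end{itemize}

Therefore $E|_T=\sum m_tf_t$, where the $f_t$ are disjoint fibers of $E$. From
$-1=E\cdot f_t=m_tf_t^2$ we get $m_t=1$ and $f_t^2=-1$. Contracting the $f_t$
gives a smooth surface $S\to Z$. Since $I_B\of_T=\of_T(-\sum f_t)$, the two
local equations of $B$ are coordinates on $S$ at the image of each $f_t$. So $S$
is embedded, $B\cup S$ is admissible, and $X_{i+1}=\Bl_{B\cup S}Z$.
\end{proof}

\subsection{Chords}
A \emph{chord} of $B$ is a line of $W$, not contained in $B$, which meets $B$ in
a scheme of length at least two. An irreducible variety $V\subset W$ is
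\emph{covered by chords} if it is the closure of the union of an irreducible
family of chords.

In this subsection $X=\Bl_BZ$ is an FK3, so that $p_g(S_i)=0$ for all $i$. By
\eqref{lifts}, no chord lies in $Z$.

\begin{lemma}\label{null}
If $V$ is covered by chords, then $F$ generates $I_B\of_{V^\nu}$ on the
normalization $V^\nu$. In particular $V\cap Z\subset B$ as sets, and
$V\cap B=V\cap Z$ as schemes if $V$ is linear.
\end{lemma}

\begin{proof}
On $Y=\Bl_BW$, the equation $F$ defines a section of $\xi=I_B\of_Y(2H)$. Locally
along $B$, the function $F$ is a coordinate on $W$, and $I_B$ is $(F,x_1,x_2)$
or $(F,x_1y_1,x_1y_2,x_2y_1,x_2y_2)$. The charts of the blow up show that the
zero locus of our section is $X$.

As $\xi|_X=-K_X$ is ample, $\xi$ is nonnegative on all curves, and positive on
those meeting $X$. The strict transform $\widetilde V$ is covered by limits of
strict transforms of chords. These cycles have $\xi$-degree zero, so
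$\widetilde V\cap X=\emptyset$. Now $Y\setminus X$ is affine over $W$, so
$\widetilde V\to V$ is finite and birational. Hence $V^\nu$ maps to
$Y\setminus X$, where $F$ generates $I_B\of_Y$.
\end{proof}

\begin{proposition}\label{threefold}
Let $V$ be covered by chords, with $\dim V\ge3$.
\begin{enumerate}
\item $V$ is a threefold, and $V\cap Z$ is a single component $S$ of $B$. Along
$S$, the threefold $V$ is smooth and transverse to $Z$. It is determined by $S$.
\item A general hyperplane section $T$ of $V$ is a plane, a Veronese surface or
a scroll.
\item If $T$ is a plane, $S$ is a quadric. If $T$ is a Veronese surface, then
$(d,\delta,k,e)=(8,-4,2,10)$. If $T$ is a scroll of degree $m$ and genus $g$,
then
\[ (d,\delta,k,e)=(2m,\ 4g-4,\ 8-8g-2m,\ 4-4g+2m). \]
\end{enumerate}
\end{proposition}

\begin{proof}
The divisor $D=\{F=0\}$ of $V^\nu$ is ample and finite over $B$, so $\dim V=3$.
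A general hyperplane section of $D$ is connected and misses the nodes. Hence $D$
maps onto a single component $S$.

Cut everything by a general hyperplane. We get a fourfold $W'$, a smooth curve
$C\subset S$, and a normal surface $V'\subset V^\nu$, on which $F$ has divisor
$\sum m_jD_j$. Set $N=N_{S/Z}|_C$ and $L=\of_C(2H)$. The ampleness of $-K_X$ on
$\PP(N)$ means that $N^\vee\otimes L$ is ample. Consequently:
\begin{equation}\label{vanish}
\text{on a finite cover of $C$, every map $S^nN^\vee\to L^{-t}$ with
$t\ge n\ge1$ is zero.}
\end{equation}

We construct ideals $I_C=J_1\supset J_2\supset\cdots$ in $\of_{W'}$ with two
properties. First, $J_s$ is locally of the form $(x,y,F^s)$, where
$(x,y,F)=I_C$. Second, $J_s\of_{V'}=(F^s)$. For $s=1$ this is Lemma \ref{null}.
Given $J_s$, there is an exact sequence of bundles
\[ 0\to L^{-s}\xrightarrow{\,F^s\,}J_s/I_CJ_s\to N^\vee\to0. \]
Division by $F^s$ gives a retraction of its pull-back to the normalization of
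each $D_j$. By \eqref{vanish}, retractions are unique on any finite cover of
$C$. Taking traces, we see that they all come from a unique retraction over $C$.

Let $J_{s+1}\subset J_s$ be the preimage of its kernel. After modifying $x$ and
$y$ by multiples of $F^s$, we have $J_{s+1}=(x,y,F^{s+1})$. By construction
\[ \theta=\min_j\ \ord_{D_j}(J_{s+1})/m_j \]
satisfies $s<\theta\le s+1$. Choose $n\ge1$ with $n\theta$ integral. By
normality, $J_{s+1}^n\of_{V'}\subset(F^{n\theta})$. Divide by $F^{n\theta}$ and
restrict to a component $D_j$ attaining the minimum. This gives a nonzero map
$S^n(J_{s+1}/I_CJ_{s+1})\to L^{-n\theta}$ on $D_j$. If $\theta<s+1$, it kills
the multiples of $F^{s+1}$ and factors through $S^nN^\vee$, against
\eqref{vanish}. So $\theta=s+1$, which completes the induction.

The $J_s$ define a smooth formal surface along $C$, transverse to $Z$, whose
ideal vanishes on $V'$. It is therefore the completion of $V\cap W'$ along $C$.
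The $J_s$ do not depend on $V$, and this proves uniqueness. It also follows that
$D$ is generically reduced and birational to $S$. A Cartier divisor on a normal
variety has no embedded points, so $D$ is reduced. The finite birational map
$D\to S$ is then an isomorphism. Thus $V^\nu$ is smooth along $D$ and embeds in
$W$ there, which proves (1).

The singular locus of $V$ misses $Z$, so it is finite and $T$ is smooth. Let
$\widehat V$ be a resolution which is an isomorphism over the smooth locus. It
is uniruled, so $H^0(K_{\widehat V}+2H)$ injects into $H^0(K_S)=0$. By
Kawamata--Viehweg $H^1(K_{\widehat V}+H)=0$, hence $H^0(K_T+H)=0$. Now (2)
follows, since $K_T+H$ is globally generated for every smooth embedded surface
other than those listed \cite{SV}.

Finally $S\sim2T$ on $\widehat V$, so
\[ d=2H_T^2,\quad \delta=2(K_T+H)H,\quad k=2(K_T+H)^2,\quad
\chi(\of_S)=2\chi(\of_T)-\chi(\of_{T\cap H}). \]
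With Noether's formula this gives (3).
\end{proof}

Note that the class of $S$ is twice that of $T$.

\begin{lemma}\label{conic}
Suppose that $B=S$ is irreducible, and let $\Lambda\subset W$ be a $\PP^3$ not
containing $S$. Any effective divisor $\Gamma$ of $S$ contained in $\Lambda$ has
degree at most two.
\end{lemma}

\begin{proof}
By Lemma \ref{null}, no chord passes through a general point of $\Lambda$ inside
$\Lambda$. The projection from this point therefore embeds $\Gamma$ as a plane
curve. So $h^0(\of_\Gamma(1))\le3$, and $\Gamma$ lies in a plane. If
$\deg\Gamma\ge2$, this plane is covered by chords, and it meets $S$ in a conic.
\end{proof}

\begin{lemma}\label{join}
Let $S_1\ne S_2$ be components of $B$. Let $J\subset S_1\times S_2$ be closed
and irreducible, of dimension at least two, and suppose that a general
$(x,y)\in J$ spans a line of $W$. Up to exchanging the indices, there is a node
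$q\in S_1\cap S_2$ such that one of the following holds:
\begin{enumerate}
\item $J=l_1\times l_2$, where the $l_i$ are lines through $q$ spanning a plane
of $W$;
\item $J=\{q\}\times S_2$, and $S_2$ is a plane, or a quadric whose span lies in
$W$.
\end{enumerate}
\end{lemma}

\begin{proof}
If the general line $xy$ lies in $B$, then $x$ or $y$ is a node, say $x=q$. So
$J=\{q\}\times S_2$. The surface $S_2$ is a cone with smooth vertex $q$, that
is, a plane.

Otherwise we have a family of chords of dimension at least two, covering some
$V$. If $V$ is a surface, it is a plane and meets $B$ in a conic. Both $x$ and
$y$ move on this conic, which gives (1). If $V$ is a threefold, $x$ and $y$ lie
on the single component $V\cap Z$. So one of them, say $x$, is a node $q$. Then
$V$ is a cone with smooth vertex $q$, that is, a $\PP^3$, and we get (2).
\end{proof}

\subsection{Ampleness}
For the constructions we use two criteria. The first is immediate.

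\begin{lemma}\label{linear}
If a smooth surface $S\subset Z$ is cut out in $Z$ by hyperplanes, then $\Bl_SZ$
is Fano.
\end{lemma}

\begin{proof}
The blow up embeds in $Z\times\PP^m$ by $H-E$, and $-K=H+(H-E)$.
\end{proof}

The second uses the familiar fact that linear syzygies force linear fibers, as
in \cite{HKS}.

\begin{proposition}\label{ample}
Let $W\subset\PP^N$ be the ordinary GM fivefold or the Verra cone, and let $B$ be
contained in its smooth locus. Suppose that $B$ is either
\begin{itemize}
\item a smooth surface whose ideal, in its span, is generated by quadrics with
linear syzygies, and whose lines have $l^2\ge-1$; or
\item the union of a plane with a plane or a smooth quadric, whose spans meet
only at a common point $q$ of the two surfaces, lying in the open orbit of
$\operatorname{Aut}(W)$.
\end{itemize}
Suppose also that the chords, apart from a family of dimension at most one, lie
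in finitely many planes meeting $B$ in conics. Then a general quadric section
$Z\supset B$ is smooth, and $X=\Bl_BZ$ is Fano.
\end{proposition}

\begin{proof}
In both cases $I_B(2)$ is the cokernel of a matrix of linear forms on $\PP^N$;
in the second case this is because $I_B$ is $2$-regular. By Bertini, $Z$ is
smooth outside $B$. It is smooth along $B$ because the conormal bundle in $W$
has rank three, and $B$ has embedding dimension four at $q$.

The quadrics define a morphism from $X$ to some $\PP^m$, and the pull-back of
$\of(1)$ is $-K_X$. Consider
$\operatorname{Proj}S^\bullet(I_{B/Z}(2))\subset\PP^N\times\PP^m$. It is defined
by the bilinear equations given by the syzygies, and by the linear equations on
$\PP^m$ given by the quadrics through $Z$. So its fibers over $\PP^m$ are linear
spaces. It agrees with $X$ except over $q$, so its positive dimensional fibers
lie in $X$.

If $X$ is not Fano, some line therefore has a lift of anticanonical degree zero.
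Such a rational curve on a fourfold moves in a family of dimension at least one.
It is thus enough to show that there are finitely many of these lifts.

By \eqref{lifts} they come either from chords, or from pairs $(l,M)$. Here $l$
is a line on a component $S$, and $M\subset N_{S/W}|_l$ is a subbundle of degree
two if $q\notin l$, and of degree one if $q\in l$. These pairs form a family of
dimension at most one, as follows.
\begin{itemize}
\item If $q\notin l$, then $N_{S/\PP^N}|_l$ has summands of degree one or two,
and exactly $1-l^2$ of degree two. The line $l$ moves in dimension $l^2+1$.
\item If $q\in l$, then $N_{S/W}|_l$ is nef of degree $2-l^2$. On a plane, $l$
moves in a pencil and $M$ is unique. On a quadric, there are two lines, and $M$
moves in at most a pencil.
\end{itemize}
Each chord and each pair imposes a nontrivial linear condition on $Z$. So a
family of dimension at most one contributes finitely many curves for general
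$Z$. Finally, if $Z$ contained a chord lying in one of the given planes, it
would contain that plane, which a general $Z$ does not.
\end{proof}

\section{FK3 over GM fourfolds}\label{GM}

In this section $Z$ is a GM fourfold. Until \S\ref{GMex}, $X=\Bl_BZ$ is an FK3.

\subsection{A double point formula}
Suppose that $B=S$ is irreducible. Let $\mP=\PP(\mU|_S)$, let
$\varphi\colon\mP\to\PP(V_5)$ be the natural map, and set $h=\varphi^*\of(1)$.
The fiber of $\varphi$ over $v$ is the scheme $S\cap\Lambda_v$. We have $h^3=a$
and $K_\mP=-2h+H+K_S$. Set
\[ \Phi=d^2+ad-22d-2a-14\delta-3k+3e. \]

\begin{lemma}\label{double}
If $S$ contains finitely many lines, then $\Phi=0$. If no threefold is covered
by chords, then $\Phi=d(3-a)$.
\end{lemma}

\begin{proof}
Blow up the diagonal of $\mP\times\mP$, with exceptional divisor $\Delta$. Let
$\mD$ be the double point scheme of $\varphi$ in this blow up, and $[\mD]$ the
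double point $2$-cycle class on it \cite[\S 9.3]{Fu}. Write
$1+n_1+n_2+n_3=(1+h)^5/c(T_\mP)$, where $c(T_\mP)=(1+2h-H)c(T_S)$. With $f$ the
class of a fiber of $\mP\to S$, we find
\begin{gather*}
n_1=3h+H+K_S,\qquad n_2=4h^2+h(H+3K_S)+(d+\delta+k-e)f,\\
n_3=2a+d+5\delta+3k-3e.
\end{gather*}
Let $H_1,H_2$ be the two pull-backs of $H$. On $[\mD]$, the double point formula
gives
\[ H_i^2=H^2(ah-n_1)=d(a-3),\qquad H_1H_2=d^2-H^2n_1=d^2-3d. \]
On $\Delta=\PP(T_\mP)$, the class $[\mD]$ restricts to
$c_4(\varphi^*T_{\PP^4}(-\Delta))$. Hence
\[ H_i\Delta=Hn_2=5d+3\delta,\qquad \Delta^2=-n_3. \]

A point of $\mD$ gives a length two subscheme of some $S\cap\Lambda_v$, which
spans a line of $W$. The rank two bundle of linear forms on this line has Chern
roots $H_1$ and $H_2-\Delta$. The restriction of $F$ to the line vanishes on the
subscheme, so it defines a section of $\of_\mD(H_1+H_2-2\Delta)$. This section
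vanishes when the line lies in $Z$, hence in $S$. If there are finitely many
such lines, the Pl\"ucker class is trivial on its zero locus, and
\[ 0=(H_1+H_2-2\Delta)(H_1+H_2-\Delta)\cdot[\mD]=2\Phi. \]
If no threefold is covered by chords, a general linear space of codimension
three misses all our lines. The corresponding Schubert class then vanishes:
\[ 0=\bigl(H_1^2+H_1(H_2-\Delta)+(H_2-\Delta)^2\bigr)\cdot[\mD]=\Phi+d(a-3).
\qedhere \]
\end{proof}

\subsection{Irreducible centers}
\begin{proposition}\label{GMone}
If $B=S$ is irreducible, it has one of the types {\rm G1--G12}.
\end{proposition}

\begin{proof}
Since $a,b\ge0$, planes and quadrics give G1--G5. Assume that $S$ is neither.

\emph{Case 1: a threefold is covered by chords.} By Proposition
\ref{threefold}, $k$ is different from $9$ and from $8\chi(\of_S)$. So $S$ is
not covered by lines, and $\Phi=0$. If $T$ is a Veronese surface this reads
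$6a=32$, which is absurd. If $T$ is a scroll it reads
\[ a=14-2m+\frac{22g-8}{m-1}. \]
Here $a$ is even, so $m-1$ divides $11g-4$, and $0\le a\le2m$. Moreover
$\det N_{S/Z}^\vee(2H)=2H-K_S$ is ample. Its square is $6m-24(g-1)$, so
$m\ge4g-3$. For $g\ge3$, the condition $a\ge0$ forces $m\le10$. Then $g=3$ and
$m-1$ divides $29$, which is impossible. The remaining solutions are
\[ (g,m,a)=(0,2,2),\ (0,3,4),\ (0,5,2),\ (1,8,0),\ (2,7,6). \]
The intersection form on $H^{2,2}(Z,\mathbb R)$ is positive definite. The
classes $\sigma_{1,1}$ and $\sigma_2-\sigma_{1,1}$ are orthogonal, of square
two. Therefore $S^2\ge\frac12(b^2+(a-b)^2)$. By \eqref{self},
$S^2=4m-a+4g-4$. For the last three solutions the inequality becomes $14\ge50$,
$32\ge256$ and $26\ge34$. Only the first two survive, and they are G9 and G12.

From now on no threefold is covered by chords. Then no chord passes through a
general point $p\in S$. Let $L_p=\PP(\mU_p)\subset\PP^4$. For $v\in L_p$, the
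fiber $S\cap\Lambda_v$ is the reduced point $p$, unless it contains a line of
$S$ through $p$. In particular $\varphi$ is birational onto a hypersurface $R$
of degree $a$.

\emph{Case 2: $S$ is not a scroll.} Then $\varphi$ is an embedding over a
neighborhood of $L_p$. So $a-5=K_R\cdot L_p=-2$, and $a=3$.

A divisor contracted by $\varphi$ would miss the general fiber of $\mP\to S$, so
it would be the preimage of a curve in $S$. This cannot happen, since $S$ is
finite over $\Gr(2,V_5)$. Hence $\varphi^*K_R-K_\mP=-(H+K_S)$ is the class of
the conductor, which is effective. If it is nonzero, $S$ has sectional genus
zero and is a Veronese surface (G8). If it is zero, $S$ is a del Pezzo surface
with $H=-K_S$. Then $0=\Phi=(d-5)(d-6)$, which gives G10 and G11.

\emph{Case 3: $S$ is a scroll.} The ruling $l$ through $p$ is a pencil of lines
in $\PP^4$, with center $v_l\in L_p$. We claim that $S\cap\Lambda_{v_l}=l$ as
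schemes. Otherwise this scheme contains $l$ together with an isolated or
embedded point. These span a plane, which is covered by the chords through that
point. By Lemma \ref{null} the plane meets $S$ in a conic. It then contains
chords through $p$, a contradiction.

The curves $l\times\{v_l\}$ sweep out a section $G$ of $\mP\to S$, and $K_\mP$
has degree $-1$ on them. So $\mP$ is the blow up of a smooth threefold $\mP'$
along a curve, with exceptional divisor $G$, and $\varphi$ factors through
$\mP'$. By the claim, the local coordinates at $v_l$ generate the conormal
bundle $\of\oplus\of(1)$ of $l\times\{v_l\}$. They must then span its three
dimensional space of sections, which is the cotangent space of $\mP'$.

Thus $\mP'\to\PP^4$ is an embedding over a neighborhood of $L_p$. We get
$a-5=(K_\mP-G)\cdot f=-3$. So $R$ is a quadric and $S$ is rational. Lemma
\ref{double} becomes $(d-3)(d-4)=0$, which gives G6 and G7.
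\end{proof}

\subsection{Reducible centers}
\begin{proposition}\label{GMtwo}
If $B$ is reducible, it has type {\rm G13} or {\rm G14}.
\end{proposition}

\begin{proof}
Take two components, and let $J\subset S_1\times S_2$ be the locus where
$\mU_y\to V_5/\mU_x$ is not injective. Its components have dimension at least
two, so they are described by Lemma \ref{join}. By Porteous' formula,
\[ [J]=a_1[\mathrm{pt}\times S_2]+H\boxtimes H+a_2[S_1\times\mathrm{pt}]. \]
The middle term is accounted for by the components $l_1\times l_2$. Hence any
two components of $B$ meet, and on each of them $H$ is a positive combination of
lines through nodes.

By Lemma \ref{node}, some component $S_1$ is a plane, and it contains only one
node $q$. So $B=S_1\cup S_2$. Since $S_1\times\{q\}\subset J$, we have
$a_2\ge1$. If $S_2$ is also a plane, then $a_1\ge1$ by symmetry, and we get G13.

Otherwise the lines of $S_2$ through $q$ have square zero. As $H^2>0$, there
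are two of them, so $S_2$ is a quadric. Each of the two spans a plane of $W$
with a line of $S_1$.

Suppose that the span of $S_2$ lies in $W$. Then $\Sigma_q\cap\PP(T_qZ)$
contains four distinct lines: the directions of these two planes, and those of
$T_qS_1$ and $T_qS_2$. Being a linear section of a variety of degree three, it
must contain a surface. The corresponding lines are chords. They cover a
threefold contained in $T_qZ$, against the transversality in Proposition
\ref{threefold}.

So the span of $S_2$ does not lie in $W$, and $a_1=0$ by Lemma \ref{join}. If
$b_2=0$, then $\mU^\vee|_{S_2}$ is an extension of $\of(H)$ by $\of$. It splits,
so $S_2$ lies in some $\Lambda_v$, which we have just excluded. Hence
$(a_2,b_2)=(1,1)$, and we get G14.
\end{proof}

\subsection{Constructions}\label{GMex}
The types G1, G3, G4, G9, G10 and G12 are constructed in \cite[\S 5]{BFMT}. We
construct the others, viewing points of $\Gr(2,V_5)$ as lines in $\PP^4$.

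\subsubsection*{Types G2 and G5}
A smooth linear section of $\Gr(2,V_5)$ of codimension one or two contains a
plane of class $(0,1)$, given by an isotropic $3$-space. In codimension one,
Proposition \ref{ample} gives G2. In codimension two, take the double cover
branched along a general quadric section. The preimage of the plane is a smooth
quadric of class $(0,2)$, and Lemma \ref{linear} applies.

\subsubsection*{Types G6, G7, G8 and G11}
We first describe $S\subset\Gr(2,V_5)$ and the fibers of $\varphi$.

For the scrolls, write $V_5=\C o\oplus(\C^2\otimes\C^2)$. For $t\in\PP^1$,
consider the plane $\Pi_t=\PP(\C o\oplus t\otimes\C^2)$. Let $v_t\in\Pi_t$ be
$t\otimes u$ with $u$ fixed (G6), or $t\otimes t$ (G7). The lines in $\Pi_t$
through $v_t$ form a rational normal scroll of type $(1,2)$ or $(2,2)$. Here
$\mP$ is a small resolution of a quadric cone, blown up along the curve of the
$v_t$. The fibers of $\varphi$ are reduced points, the rulings, and a line or a
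conic over $o$.

For G8, project $\mP=\PP^1\times\PP^2\subset\PP^5$ from a point $r$ outside it.
The images of the lines $\PP^1\times\{y\}$ form a Veronese surface. It spans a
$\PP^5$, because $r\wedge\C^6$ meets $\bigwedge^2\C^2\otimes S^2\C^3$ only in
zero. The secants to $\mP$ through $r$ lie in the span of a quadric
$\PP^1\times\PP^1$. So all chords lie in the plane of a single conic of $S$.

For G11, let $S\subset(\PP^1)^3$ be a smooth divisor of degree $(1,1,1)$. Let
$\mE\subset(\C^2)^{\oplus3}\otimes\of_S$ be the sum of the three tautological
line bundles. A general linear form $\lambda=(\lambda_1,\lambda_2,\lambda_3)$,
with kernel $V_5$, is surjective on $\mE$. Set $\mU=\mE\cap V_5$.

The Pl\"ucker map of $\mU$ is the Segre embedding followed by contraction with
$\lambda$. On $(\C^2)^{\otimes3}$, this contraction has kernel
$\bigotimes\ker\lambda_i$, which is outside the span of $S$. So $S$ is embedded
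by its complete anticanonical system. A fiber of $\varphi$ is obtained by
prescribing some of the three coordinates on $S$. Hence the nonempty fibers are
reduced points, six lines and three conics.

In each case $S$ lies in a smooth hyperplane section. Indeed, the skew forms
vanishing on $S$ form a space of dimension three for G11, and at least four
otherwise. Suppose that they all have rank at most two. If they have a common
linear factor, then the lines of $S$ all lie in a hyperplane, or all pass
through a point. If not, the space has dimension three, and the lines all meet a
fixed line. Each alternative contradicts the description of $\varphi$.

Surfaces of minimal degree and sextic del Pezzo surfaces are cut out by quadrics
with linear syzygies. So Proposition \ref{ample} applies in all four cases.

\subsubsection*{Types G13 and G14}
Let $W$ be defined by a skew form of rank four with kernel $v_0$. Write
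$V_5=\C v_0\oplus M_1\oplus M_2$, with $M_1,M_2$ orthogonal symplectic planes,
and pick nonzero $v_i\in M_i$. The point $q=\langle v_1,v_2\rangle$ lies in the
open orbit of $W$, and $\Sigma_q$ is a smooth cubic scroll. So the chords
supported at $q$ will form a family of dimension at most one. Put
$P=\PP\langle v_0,v_1,v_2\rangle$.

For G13, take $B=\Lambda_{v_1}\cup\Lambda_{v_2}$. Two incident lines other than
$q$, one from each plane, meet in $\PP(v_1^\perp\cap v_2^\perp)=P$. So the other
chords lie in the plane of lines of $P$, which meets $B$ in a pair of lines.

For G14, let $B$ be the union of the plane of lines of $P$ and of the quadric
$\PP(M_1)\times\PP(M_2)$. A line other than $q$ from the quadric can meet $P$
only at $v_1$ or $v_2$. So the other chords lie in the planes $\Lambda_{v_1}$
and $\Lambda_{v_2}$, each of which meets $B$ in a pair of lines.

Proposition \ref{ample} applies in both cases. By Lemma \ref{linear}, we get a
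Fano tower by blowing up a plane first.

\section{FK3 over Verra fourfolds}\label{Verra}

In this section $Z$ is a Verra fourfold. Until \S\ref{Vex}, $X=\Bl_BZ$ is an
FK3. We exchange the two projections freely.

\subsection{Irreducible centers}
\begin{proposition}\label{Vone}
If $B=S$ is irreducible, it has one of the types {\rm V1--V12} or {\rm V15}.
\end{proposition}

\begin{proof}
\emph{Case 1: no threefold is covered by chords.} Then no chord passes through a
general point of $S$. So each $\pi_i|_S$ is birational, or is a fibration in
lines over a curve, or is constant with $S$ a plane. The last possibility is V1.
If both projections are fibrations in lines, $S$ is a quadric of class $(0,1,0)$
(V15).

If $\pi_1$ is a fibration in lines and $\pi_2$ is birational, then
$S\cong\mathbb F_1$. Its $(-1)$-curve has degree $\beta$, and $\beta\le2$ by
Lemma \ref{conic}. This gives V2 and V3.

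If both projections are birational, factor $\pi_1$ into point blow ups, with
total exceptional divisors $\epsilon_j$. Write
$h_2=\beta h_1-\sum m_j\epsilon_j$. By Lemma \ref{conic},
$m_j=H\cdot\epsilon_j$ is one or two. The equalities $h_2^2=1$ and
$K_S\cdot h_2=-3$ give $\sum m_j^2=\beta^2-1$ and $\sum m_j=3\beta-3$. The
numbers of double and simple points are therefore
\begin{equation}\label{cremona}
\tfrac12(\beta-1)(\beta-2)\qquad\text{and}\qquad(\beta-1)(5-\beta).
\end{equation}
So $1\le\beta\le5$, which gives V4--V8.

\emph{Case 2: a threefold $V$ is covered by chords.} Its general hyperplane
section $T$ embeds in $\PP^2\times\PP^2$. Suppose that $\pi_i|_T$ has degree
$n>0$. A general fiber $\Lambda$ of $\pi_i$ meets $V$ in a curve of degree $n$.
It meets $S$ in $2n$ points, no three of which are collinear. Any two of them
span a chord. As $\Lambda$ varies these chords cover threefolds, so they lie in
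$V$ by uniqueness. Hence $\binom{2n}2\le n$, that is, $n=1$.

If $T$ is a plane, we get V9. If $T$ is a Veronese surface, its class is
$(1,1,1)$ and we get V12.

Let $T$ be a scroll, with rulings contracted by $\pi_1$. Its class is $(0,m,0)$
or $(0,m,1)$. In the first case $T$ is the product of a curve and a line, and
$V$ is the cone over it. In the second $T\cong\mathbb F_1$. In both cases some
fiber of $\pi_2$ contains a curve $c\subset T$ of degree $m$, which maps
isomorphically onto $\pi_1(T)=\pi_1(V)$.

If $V$ is a cone with the same vertex as $W$, the cone over $c$ cuts on $S$ a
divisor of degree $2m$. So $m=1$ by Lemma \ref{conic}. Otherwise the class is
$(0,m,1)$, and a general fiber of $\pi_2$ meets $V$ in a line missing the
vertex. This line maps onto $\pi_1(V)$, so again $m=1$. We get V10 and V11.
\end{proof}

\subsection{Reducible centers}
\begin{proposition}\label{Vtwo}
If $B$ is reducible and $X\to Z$ is a Fano tower, then $B$ has one of the types
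{\rm V13, V14} or {\rm V16--V21}.
\end{proposition}

\begin{proof}
Take two components, and let $J_i\subset S_1\times S_2$ be their fiber product
under $\pi_i$. Its components have dimension at least two, so Lemma \ref{join}
applies to them.

Suppose that $\pi_2|_{S_1}$ is dominant. Then $J_2$ dominates $S_2$, so $S_2$
lies in a fiber $\Lambda_2$ of $\pi_2$, and every point of $S_1\cap\Lambda_2$ is
a node. Now $\pi_1|_{S_2}$ is dominant. So $S_1$ lies in a fiber $\Lambda_1$ of
$\pi_1$, and every point of $S_2\cap\Lambda_1$ is a node. There is no third
component, as it would lie in a fiber of both projections.

The line $\ell=\Lambda_1\cap\Lambda_2$ passes through the vertex, and it meets
$Z$ in a scheme of length two. If $S_1$ and $S_2$ are planes we get V13, and if
they are quadrics we get V14. Suppose that $S_1$ is a plane and $S_2$ a quadric.
Then $\ell$ meets $Z$ only at the node $q=\ell\cap S_1$. Hence
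$\Lambda_1=\langle S_1,\ell\rangle$ lies in $T_qZ$, and it is covered by chords
through $q$. This contradicts Proposition \ref{threefold}.

In the remaining case, every component maps onto a curve under both projections.
Then the $J_i$ are nonempty, so any two components meet. By Lemma \ref{node}
they are quadrics. Each has class $(0,1,0)$, and maps isomorphically onto a
product of two lines. As $\dim J_i=2$, two of these products meet in only one
point. So any two components meet exactly once.

With $s$ components, \eqref{invariants} gives $K^4=3(8-s)^2$. A Fano tower
cannot pass through $s=8$, so $s\le7$.
\end{proof}

\subsection{Constructions}\label{Vex}

\subsubsection*{Types V1--V3 and V13}
In the hyperplane section $\PP^2\times\PP^2$ of $W$, take respectively:
\begin{itemize}
\item a plane $\mathrm{pt}\times\PP^2$;
\item the surface $\mathbb F_1$, mapped to the first factor through its ruling,
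onto a line or a conic, and to the second by the blow down;
\item the union $\mathrm{pt}\times\PP^2\cup\PP^2\times\mathrm{pt}$.
\end{itemize}
The two copies of $\mathbb F_1$ are rational normal scrolls. In all cases
$B\cap\Lambda_v$ is linear for every $v$, apart from one conic on the quintic
scroll. So Proposition \ref{ample} applies. For V13, the first blow up is Fano
by Lemma \ref{linear}.

\subsubsection*{Types V4--V8}
Blow up general points of $\PP^2$, with multiplicities as in \eqref{cremona}.
There are at most six of them, so $S$ is a del Pezzo surface of degree at least
three. The class $h_2$ defines a classical Cremona transformation of degree
$\beta$. The nontrivial fibers of $\pi_1$ and $\pi_2$ are $(-1)$-curves of
$H$-degree one or two. The class $H=h_1+h_2$ is ample, hence very ample, and
$h^0(H)=\beta+5$.

We claim that the products of sections of $h_1$ and $h_2$ span a subspace of
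codimension at most one in $H^0(H)$. Equivalently, there are at most $5-\beta$
independent bilinear relations. For $\beta=1,2$ there are three and two. Two
independent relations would express the transformation by $2\times2$ minors of
linear forms, so there is at most one for $\beta\ge3$.

For $\beta=5$, restrict a relation to a general member of $|h_2|$. It becomes
$\ell_1y_1+\ell_2y_2=0$, where $y_1,y_2$ are coordinates on this rational curve
and $\ell_1,\ell_2\in H^0(h_1)$. A pencil of lines would then have degree one on
the corresponding plane quintic. But this quintic has six nodes and no quadruple
point. The claim follows.

Using one more section as the vertex coordinate, we embed $S$ in $W$ by the
complete system $|H|$, away from the vertex. A hyperplane section has genus
$g=\beta-1$ and degree $2g+4$. By Green's theorem \cite[(4.a.1)]{Gr}, a curve
embedded by a complete system of degree at least $2g+3$ is projectively normal,
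and is cut out by quadrics with linear syzygies. As $H^1(\of_S)=0$, the same
holds for $S$. The chords lie in the planes of the contracted conics, and
Proposition \ref{ample} applies.

\subsubsection*{Types V9--V12 and V14}
Let $Z\to\PP^2\times\PP^2$ be a general double cover. The following surfaces are
linear sections of the Segre fourfold: $\mathrm{pt}\times\PP^2$, a product of
two lines, a smooth cubic scroll in $\PP^1\times\PP^2$, and the diagonal. Their
preimages are smooth rational surfaces of types V9--V12, and Lemma \ref{linear}
applies.

For V14, pull the double cover back to $\mathbb F_1\times\mathbb F_1$, with
exceptional divisors $\epsilon_1,\epsilon_2$. Its anticanonical class is the
pull-back of the ample class $(2h_1-\epsilon_1)+(2h_2-\epsilon_2)$.

\subsubsection*{Types V15--V21}
By \cite[Theorems 1.1, 1.4 and \S 3.3]{Se}, some smooth cubic fourfold contains
eight planes meeting pairwise in distinct points, whose successive blow ups
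$Z_1,\dots,Z_8$ are all Fano. By \cite[\S 11.7]{Ca}, $Z_2$ is a smooth blow up
of a Verra fourfold. So $Z_8$ is an FK3 and a Fano tower of length seven over a
Verra fourfold. By Proposition \ref{Vtwo} it has type V21, and its intermediate
steps have types V15--V20.

\subsection{Proof of Theorem \ref{main}}
Part (1) follows from Propositions \ref{tower}, \ref{GMone}, \ref{GMtwo},
\ref{Vone} and \ref{Vtwo}. Part (2) was proved in \S\ref{GMex} and \S\ref{Vex}.

The invariants in the tables are given by \eqref{invariants} and Kodaira
vanishing. They are deformation invariants, and they distinguish the $35$ types.
Comparing with the tables of \cite{BFMT}, the starred types give a single
coincidence, between G6 and the family K3--33. Both extremal contractions of
K3--33 are birational onto quadrics, so the primitive generators of its nef cone
have fourth power two. For G6, one generator is $H$, and $H^4=10$. The nef cone
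is constant in a smooth family of Fano manifolds \cite{Wi}, so these two
families are different. \qed

\appendix
\section{Tables}\label{tables}

The last column gives the label in \cite{BFMT}, a reference, or $\star$ for the
remaining types. In Table \ref{tabV}, $\mathrm{Cr}_\beta$ is a blow up of
$\PP^2$ on which $h_2$ has degree $\beta$ and multiplicities as in
\eqref{cremona}.

\begin{table}[ht]
\caption{FK3 over GM fourfolds}\label{tabGM}
\small
\begin{tabular}{llcccccl}
\toprule
Type & $B$ & Class & $\rho$ & $h^0(-K)$ & $K^4$ & $h^{2,2}$ & \\
\midrule
G1 & plane & $(1,0)$ & 2 & 33 & 130 & 23 & GM--22\\
G2 & plane & $(0,1)$ & 2 & 33 & 131 & 23 & $\star$\\
G3 & quadric & $(2,0)$ & 2 & 30 & 114 & 24 & GM--21\\
G4 & quadric & $(1,1)$ & 2 & 30 & 115 & 24 & GM--23\\
G5 & quadric & $(0,2)$ & 2 & 30 & 116 & 24 & $\star$\\
G6 & cubic scroll & $(2,1)$ & 2 & 27 & 100 & 24 & $\star$\\
G7 & quartic scroll & $(2,2)$ & 2 & 24 & 86 & 24 & $\star$\\
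G8 & Veronese surface & $(3,1)$ & 2 & 24 & 86 & 23 & $\star$\\
G9 & $\dP_4$ & $(2,2)$ & 2 & 26 & 94 & 28 & GM--20\\
G10 & $\dP_5$ & $(3,2)$ & 2 & 23 & 80 & 27 & GM--19\\
G11 & $\dP_6$ & $(3,3)$ & 2 & 20 & 67 & 26 & $\star$\\
G12 & sextic conic bundle, $k=2$ & $(4,2)$ & 2 & 22 & 74 & 30 & GM--18\\
G13 & two planes, one node & $(1,0),(1,0)$ & 3 & 28 & 106 & 25 & $\star$\\
G14 & plane and quadric, one node & $(0,1),(1,1)$ & 3 & 25 & 92 & 26 & $\star$\\
\bottomrule
\end{tabular}
\end{table}

\begin{table}[ht]
\caption{FK3 over Verra fourfolds ($1\le s\le7$ in the last row)}\label{tabV}
\footnotesize
\setlength{\tabcolsep}{3.5pt}
\begin{tabular}{llcccccl}
\toprule
Type & $B$ & Class & $\rho$ & $h^0(-K)$ & $K^4$ & $h^{2,2}$ & \\
\midrule
V1 & plane & $(0,0,1)$ & 3 & 39 & 161 & 23 & $\star$\\
V2 & cubic scroll & $(0,1,1)$ & 3 & 33 & 131 & 24 & $\star$\\
V3 & quintic scroll & $(0,2,1)$ & 3 & 27 & 102 & 24 & $\star$\\
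V4 & $\mathrm{Cr}_1$ & $(1,1,1)$ & 3 & 30 & 116 & 23 & $\star$\\
V5 & $\mathrm{Cr}_2$ & $(1,2,1)$ & 3 & 26 & 96 & 26 & $\star$\\
V6 & $\mathrm{Cr}_3$ & $(1,3,1)$ & 3 & 22 & 77 & 28 & $\star$\\
V7 & $\mathrm{Cr}_4$ & $(1,4,1)$ & 3 & 18 & 59 & 29 & $\star$\\
V8 & $\mathrm{Cr}_5$ & $(1,5,1)$ & 3 & 14 & 42 & 29 & $\star$\\
V9 & quadric & $(0,0,2)$ & 3 & 36 & 144 & 24 & $\star$\\
V10 & $\dP_4$ & $(0,2,0)$ & 3 & 32 & 126 & 28 & $\star$\\
V11 & sextic conic bundle, $k=2$ & $(0,2,2)$ & 3 & 28 & 104 & 30 & $\star$\\
V12 & $\dP_2$ with $H=-2K_S$ & $(2,2,2)$ & 3 & 24 & 84 & 30 & $\star$\\
V13 & two planes, one node & $(0,0,1),(1,0,0)$ & 4 & 34 & 136 & 25 & $\star$\\
V14 & two quadrics, two nodes & $(0,0,2),(2,0,0)$ & 4 & 29 & 108 & 28 & $\star$\\
V$(14{+}s)$ & $s$ quadrics, $\binom s2$ nodes & $(0,1,0)$ each & $s+2$ &
$\binom{10-s}2$ & $3(8-s)^2$ & $22+2s+\binom s2$ & \cite{Ca,Se}\\
\bottomrule
\end{tabular}
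\end{table}

\begin{thebibliography}{BFMT}

\bibitem[BFMT]{BFMT} M. Bernardara, E. Fatighenti, L. Manivel, F. Tanturri,
\emph{Fano fourfolds of K3 type}, arXiv:2111.13030.

\bibitem[Ca]{Ca} C. Casagrande, \emph{Towards the classification of Fano
$4$-folds with $b_2\ge7$}, arXiv:2508.21207.

\bibitem[DIM]{DIM} O. Debarre, A. Iliev, L. Manivel, \emph{Special prime Fano
fourfolds of degree $10$ and index $2$}, in Recent advances in algebraic
geometry, London Math. Soc. Lecture Note Ser. 417 (2015), 123--155.

\bibitem[DK]{DK} O. Debarre, A. Kuznetsov, \emph{Gushel--Mukai varieties:
classification and birationalities}, Algebr. Geom. 5 (2018), 15--76.

\bibitem[Fu]{Fu} W. Fulton, \emph{Intersection theory}, second edition,
Springer, 1998.

\bibitem[Gr]{Gr} M. Green, \emph{Koszul cohomology and the geometry of
projective varieties}, J. Differential Geom. 19 (1984), 125--171.

\bibitem[HKS]{HKS} K. Hulek, S. Katz, F.-O. Schreyer, \emph{Cremona
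transformations and syzygies}, Math. Z. 209 (1992), 419--443.

\bibitem[MM]{MM} S. Mori, S. Mukai, \emph{Classification of Fano $3$-folds with
$B_2\ge2$}, Manuscripta Math. 36 (1981), 147--162.

\bibitem[Se]{Se} S. A. Secci, \emph{The blow-up of the cubic fourfold along
eight planes is Fano}, arXiv:2610.25532.

\bibitem[St]{St} G. Staglian\`o, \emph{Rational surfaces in Verra fourfolds and
their associated K3 surfaces}, arXiv:2612.19960.

\bibitem[SV]{SV} A. J. Sommese, A. Van de Ven, \emph{On the adjunction mapping},
Math. Ann. 278 (1987), 593--603.

\bibitem[VdV]{VdV} A. Van de Ven, \emph{On uniform vector bundles}, Math. Ann.
195 (1972), 245--248.

\bibitem[Wi]{Wi} J. A. Wi\'sniewski, \emph{Rigidity of the Mori cone for Fano
manifolds}, Bull. Lond. Math. Soc. 41 (2009), 779--781.

\end{thebibliography}

\end{document}
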